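\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Wc}{\mathcal W}
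\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}

\title[$C^*$-superrigidity of nilpotent Lie groups]
{$C^*$-superrigidity of almost all two-step nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip4pt

\begin{abstract}
We prove that a locally compact group with the same $C^*$-algebra as a connected, simply connected nilpotent Lie group is itself such a group. We then prove that a generic two-step nilpotent Lie group, with at least $12$ generators and derived group of dimension at least $4$, is determined by its $C^*$-algebra among all locally compact groups, provided that it is not a M\'etivier group. Among connected, simply connected Lie groups, the topology of the unitary dual suffices for both conclusions.
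\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The isomorphism problem for group $C^*$-algebras asks for which locally compact groups $N$ one has
\begin{equation}\label{rigid}
C^*(G)\simeq C^*(N)\implies G\simeq N .
\end{equation}
We call $N$ \emph{$C^*$-superrigid} if \eqref{rigid} holds for every locally compact group~$G$. Let
\[
\mathcal{NG}\subsetneqq\mathcal{EG}\subsetneqq\mathcal{LG}
\]
be the classes of 1-connected Lie groups that are nilpotent, exponential, and arbitrary, respectively. We call $N\in\mathcal{LG}$ \emph{dually rigid} if it is isomorphic to every $G\in\mathcal{LG}$ whose unitary dual $\widehat G$ is homeomorphic to~$\widehat N$.

Many exponential groups fail to satisfy \eqref{rigid}, and attention has therefore centred on $N\in\mathcal{NG}$. I.~Belti\c t\u a and D.~Belti\c t\u a \cite{BB-JTA} proved that the following groups are determined within $\mathcal{EG}$ by the Morita equivalence class of their $C^*$-algebras: products of Heisenberg groups with vector groups, nilpotent groups of dimension $\le5$, threadlike groups, and the free two-step group of dimension~$6$. In \cite{BB-RIMS} they proved \eqref{rigid} for the Heisenberg groups and all $G\in\mathcal{LG}$. In \cite{BB-strong} they showed that the Heisenberg groups are dually rigid, and gave $7$-dimensional nilpotent groups that are not. For finitely generated torsion-free two-step nilpotent groups, \eqref{rigid} is known among discrete groups \cite{ER}, by different methods.

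These results leave two basic questions open. The first is whether the $C^*$-algebra detects nilpotency at all, beyond the case of the Heisenberg groups. The second is whether rigidity is exceptional or typical: the rigid Lie groups listed above form a countable set, while nilpotent Lie groups depend on continuous parameters. We answer the first question in general.

\begin{theorem}\label{recognition}
Let $N$ be a 1-connected nilpotent Lie group.
\begin{enumerate}[{\rm(i)}]
\item If $G$ is a locally compact group with $C^*(G)\simeq C^*(N)$, then $G$ is a 1-connected nilpotent Lie group.
\item If $G$ is a 1-connected Lie group and $\widehat G$ is homeomorphic to $\widehat N$, then $G$ is nilpotent.
\end{enumerate}
\end{theorem}

We answer the second question for two-step groups. Let $V$ be a real vector space of dimension $n$, and let $\Omega\subseteq\Lambda^2V^*$ be a subspace of dimension~$k$. Denote by $N_\Omega$ the 1-connected Lie group with Lie algebra $V\oplus\Omega^*$, where $\Omega^*$ is central and $[v,w](\omega)=\omega(v,w)$ for $v,w\in V$. Every $N\in\mathcal{NG}$ of step $\le2$ is of this form, with $n=\dim\fn/[\fn,\fn]$ and $k=\dim[\fn,\fn]$; we call $(n,k)$ its \emph{type}. The isomorphism classes of a given type are the $\mathrm{GL}(V)$-orbits in the Grassmannian $\Gr_k(\Lambda^2V^*)$.

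One says that $\Omega$, or $N_\Omega$, is \emph{M\'etivier} if every $\omega\in\Omega\setminus\{0\}$ is nondegenerate. By Adams' theorem on vector fields \cite{Ad}, this can happen only if $n$ is even and $k<2\log_2n+2$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge12$ and $4\le k\le\binom n2$. There is a proper real algebraic subset $\Sigma\subset\Gr_k(\Lambda^2V^*)$ with the following property. If $\Omega\notin\Sigma$ is not M\'etivier, then $N_\Omega$ is $C^*$-superrigid and dually rigid.
\end{theorem}

Thus, whenever $n$ is odd or $k\ge 2\log_2n+2$ in this range, almost every group of type $(n,k)$ is $C^*$-superrigid. These groups depend on at least $k\bigl(\binom n2-k\bigr)-n^2$ real parameters. The M\'etivier groups must be excluded from the assertion on dual rigidity (Remark~\ref{sharp}). We also obtain explicit superrigid groups of every step.

\begin{corollary}\label{examples}
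The following groups are $C^*$-superrigid: all free two-step nilpotent Lie groups, the products of Heisenberg groups with vector groups, the threadlike groups, and the 1-connected nilpotent Lie groups of dimension $\le5$.
\end{corollary}

If $C^*(G)\simeq C^*(N_\Omega)$, the proof of Theorem~\ref{main} runs as follows:
\[
G\in\mathcal{NG}\ \Longrightarrow\ G\simeq N_{\Omega'}\ \Longrightarrow\ \Wc(\Omega')=\Wc(\Omega)\ \Longrightarrow\ \Omega'=\Omega .
\]
The starting point is Theorem~\ref{recognition}. Then a fixed point argument shows that the topology of the dual detects the two-step groups. Next, by smoothing a homeomorphism of the duals, we produce a \emph{linear} map that identifies the families $\Wc(\Omega)$ and $\Wc(\Omega')$ of limiting directions of coadjoint orbits. The last implication is a Torelli theorem for linear systems of skew-symmetric forms.

Section~\ref{forms} contains that algebraic result. Theorem~\ref{recognition} is proved in Section~\ref{proofRec}, and Theorem~\ref{main} and Corollary~\ref{examples} in Section~\ref{proofMain}.

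We write `1-connected' for `connected and simply connected'. Lie algebras are denoted by the Gothic letters matching their groups. A \emph{character} is a one-dimensional unitary representation. We use the standard facts on semialgebraic sets from \cite{BCR} and on dual spaces from \cite{Di}.

\section{Linear systems of skew-symmetric forms}\label{forms}

For $\omega\in\Lambda^2V^*$ let $\im\omega:=\{\omega(v,\cdot):v\in V\}=(\ker\omega)^\perp\subseteq V^*$. For a subspace $W\subseteq V^*$ we have $\im\omega\subseteq W$ if and only if $\omega\in\Lambda^2W$. Define
\[
\Wc(\Omega):=\text{the closure of }\{\im\omega:\omega\in\Omega\setminus\{0\}\}\text{ in }\bigsqcup_j\Gr_j(V^*).
\]
We call $\Omega$ \emph{transverse} if the restriction map $\Omega\to\Lambda^2(\ker\omega)^*$ is surjective for every $\omega\in\Omega\setminus\{0\}$.

We will prove that $\Wc(\Omega)$ determines a generic non-M\'etivier subspace~$\Omega$. Over $\CC$ and for $k\le n-2$, results of this kind are due to Faenzi and Fania \cite{FF} and Tanturri \cite{Ta}, who recover $\Omega$ from the union of the kernels in~$\PP(V)$. That union is all of $\PP(V)$ once $k\ge n$, so we work in a suitable Grassmannian. We also need to control real points and non-generic competitors.

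Throughout this section $n\ge12$, $k\ge4$, and $e:=\binom n2-k\ge1$. If $e=1$, put $d:=2$. Otherwise let $d$ be the largest even integer with $d<n$ and $\binom d2<e$. Set
\[
c:=n-d,\qquad u:=\tbinom d2,\qquad m:=cd+u-1-e=k-1-\tbinom c2 .
\]
The choice of $d$ gives
\begin{equation}\label{emax}
c\ge3\implies e\le\tbinom{d+2}2 .
\end{equation}
Moreover $m\ge2$. For $c\le2$ this follows from $k\ge4$. For $c\ge3$, \eqref{emax} gives $m\ge d(c-2)-2$, and either $d\ge4$ or $c\ge10$.

\begin{lemma}\label{realpoint}
If $\Omega\in\Gr_k(\Lambda^2V^*)$ is not M\'etivier, then it contains a nonzero form of rank $\le d$.
\end{lemma}

\begin{proof}
This is clear for $c\le2$, so we may use \eqref{emax}.

Suppose first that $d=2j\le6$, and choose a $j$-dimensional subspace $A\subseteq V^*$. The space $A\wedge V^*$ consists of forms of rank $\le d$ and has dimension $jn-\binom{j+1}2$. For $j=1,2,3$ this dimension is at least $11,21,30$, while $e\le6,15,28$, respectively. Hence $\Omega\cap(A\wedge V^*)\ne\{0\}$.

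Now let $d\ge8$. We use the standard $K$-theoretic bound for spaces of matrices of constant rank, cf.\ \cite{LY}. Choose $W_0\subseteq V^*$ of dimension $d+3$. By \eqref{emax}, $\Omega\cap\Lambda^2W_0$ contains a subspace $E$ of dimension $d+2$. If the assertion fails, all nonzero elements of $E$ have rank $d+2$. With $\gamma$ the tautological line bundle on $\PP(E)=\RR\PP^{d+1}$, we then get an exact sequence
\[
0\to L_1\to\gamma^{\oplus(d+3)}\to\underline{\RR}^{\,d+3}\to L_2\to0 ,
\]
where each of the line bundles $L_1,L_2$ is trivial or isomorphic to~$\gamma$. Hence $r([\gamma]-1)=0$ in $KO(\RR\PP^{d+1})$ for some $r\in\{d+2,d+3,d+4\}$. By \cite[Thm.~7.4]{Ad}, the order of $[\gamma]-1$ is $2^s$, where $s$ counts the integers in $[1,d+1]$ congruent to $0,1,2$ or $4$ modulo~$8$. Since $s\ge d/2$, we obtain $2^{d/2}\le d+4$, which is false for $d\ge8$.
\end{proof}

In the next two lemmas all vector spaces and varieties are complex. Let $\GG:=\Gr_d(V^*_\CC)$, let $\Rc$ be its tautological subbundle, and put $\Uc:=\Lambda^2\Rc$. Let $p\colon P\to\GG$ be the bundle of lines in~$\Uc$. Its points are the pairs $(W,\ell)$ with $\ell$ a line in $\Lambda^2W$, and $\dim P=cd+u-1$. The lines $\ell$ form the subbundle $\Oc(-1)\subseteq p^*\Uc$. For $\Omega\in\Gr_k(\Lambda^2V_\CC^*)$ define
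\[
\tY(\Omega):=\{(W,\ell)\in P:\ell\subseteq\Omega\},\qquad
Y(\Omega):=\{W\in\GG:\Omega\cap\Lambda^2W\ne\{0\}\}.
\]
Thus $\tY(\Omega)$ is the zero locus of $e$ sections of $\Oc(1)$, and $Y(\Omega)=p(\tY(\Omega))$.

\begin{lemma}\label{general}
There is a nonempty Zariski open set $\Gc\subseteq\Gr_k(\Lambda^2V^*_\CC)$ such that every $\Omega\in\Gc$ has the following properties, where $\tY=\tY(\Omega)$.
\begin{enumerate}[{\rm(i)}]
\item $\Omega$ is transverse.
\item $\tY$ is smooth, irreducible and simply connected, of dimension $m$. The lines $\ell$ with $(W,\ell)\in\tY$ span $\Omega$.
\item If $d\ge4$, the set of $(W,\ell)\in\tY$ with $\dim(\Omega\cap\Lambda^2W)\ge2$ has codimension $\ge2$. The map $p$ is an isomorphism from its complement onto an open subset of $Y(\Omega)$.
\item If $d\ge4$, then $H^0(\tY,p^*\Uc(1))$ is spanned by the inclusion $\Oc(-1)\to p^*\Uc$.
\end{enumerate}
\end{lemma}

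\begin{proof}
We repeatedly use Kleiman's theorem on general translates \cite{Kl}.

(i) The forms of a fixed rank constitute a smooth variety, whose tangent space at $\omega$ consists of the forms that vanish on $\ker\omega\times\ker\omega$. A general $\PP(\Omega)$ is transverse to the projectivizations of all these varieties, which is~(i).

(ii) For general $\Omega$, the scheme $\tY$ is smooth of pure dimension~$m$. The open set $P^\circ\subseteq P$ where $\ell$ has rank $d$ is isomorphic to the variety of forms of rank $d$ in $\PP(\Lambda^2V_\CC^*)$, and $\tY\cap P^\circ$ is dense in~$\tY$.

Since $d<n$, the group $\mathrm{SL}(V_\CC)$ acts transitively on the forms of rank~$d$. The stabilizer is an extension of $\mathrm{SL}_c\times\mathrm{Sp}_d$ by a vector group, so it is connected. Hence the set of these forms is simply connected, and so is~$P^\circ$.

The Lefschetz theorem for smooth quasi-projective varieties \cite[Part~II, \S1.2]{GM} says that the inclusion of a general linear section of dimension $\ge2$ induces bijections on $\pi_0$ and~$\pi_1$. As $m\ge2$, the variety $\tY\cap P^\circ$ is connected and simply connected. The same then holds for~$\tY$. Finally, a general linear section of positive dimension of an irreducible nondegenerate projective variety is nondegenerate \cite[Prop.~18.10]{Ha}. This gives the last assertion of~(ii).

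(iii) The triples $(W,\ell,\Pi)$ with $\ell\subset\Pi\subseteq\Lambda^2W$ and $\dim\Pi=2$ form a variety of dimension $\dim P+u-2$. For general $\Omega$, the condition $\Pi\subseteq\Omega$ has codimension~$2e$. So the set in (iii) has dimension at most $m-(e-u+2)\le m-3$. Over the open subset of $\GG$ where $\dim(\Omega\cap\Lambda^2W)\le1$, the map $\tY\to\GG$ is proper and its nonempty scheme-theoretic fibres are single reduced points. Hence it is a closed immersion there.

(iv) We recall Bott's theorem for the Schur functors $S_\mu\Rc$, where $\mu_1\ge\dots\ge\mu_d$; see \cite[Ch.~4]{We}. If one of the numbers $\mu_l+d-l$ lies in $[d,n-1]$, then $S_\mu\Rc$ is acyclic. Otherwise its cohomology is concentrated in degree $c\cdot\#\{l:\mu_l+d-l\ge n\}$.

In particular $S_\mu\Rc$ is acyclic when $\mu_1=1$. This applies to $\Uc$ and to the two nontrivial irreducible summands of $\Uc\otimes\Uc^*$. Therefore
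\[
H^0(P,p^*\Uc(1))=H^0(\GG,\Uc\otimes\Uc^*)=\CC .
\]
By the Koszul resolution of $\Oc_{\tY}$, it remains to prove that
\begin{equation}\label{vanish}
H^i(P,p^*\Uc(1-i))=0\qquad\text{for }1\le i\le e .
\end{equation}
For $i=1$ this holds because $\Uc$ is acyclic. For $2\le i\le u$, the bundle $\Oc(1-i)$ is acyclic on the fibres of~$p$. For $u<i\le e$, the group in \eqref{vanish} equals
\[
H^{i-u+1}\bigl(\GG,\ \Uc\otimes S^{i-u-1}\Uc\otimes\det\Uc\bigr),\qquad\text{where } i-u+1\le cd-m\le cd-2 .
\]

Let $S_\mu\Rc$ be a summand of this bundle that is not acyclic. Since $\det\Uc=(\det\Rc)^{d-1}$, we have $\mu_d\ge d-1$. The symmetric powers of $\Lambda^2\Rc$ involve only partitions with columns of even length \cite[\S2.3]{We}, so Pieri's rule gives $\mu_{d-1}\le\mu_d+1$. For $l<d$ we have $\mu_l+d-l\ge d$, and hence $\mu_l+d-l\ge n$.

There are now two cases. If $\mu_d\ge n$, the cohomology lies in degree $cd$. Otherwise $\mu_d=d-1$, so $n\le\mu_{d-1}+1\le d+1$. Then $c=1$ and the cohomology lies in degree $cd-1$. In both cases the degree exceeds $cd-2$, which proves \eqref{vanish}.
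\end{proof}

\begin{lemma}\label{torelli}
If $\Omega,\Omega'\in\Gc$ and $Y(\Omega)=Y(\Omega')$, then $\Omega=\Omega'$.
\end{lemma}

\begin{proof}
If $d=2$, both spaces are spanned by the lines $\Lambda^2W$ with $W\in Y(\Omega)$. So let $d\ge4$, and note that $e>u$.

Let $Y^\circ$ be the set of $W\in Y(\Omega)$ for which both $\ell:=\Omega\cap\Lambda^2W$ and $\ell':=\Omega'\cap\Lambda^2W$ are lines. By Lemma~\ref{general}(iii), $Y^\circ$ is identified with an open subset of $\tY(\Omega)$, and with one of $\tY(\Omega')$, whose complements have codimension $\ge2$. Hence $\Pic Y^\circ=\Pic\tY(\Omega)$. This group is torsion-free, because $\tY(\Omega)$ is smooth, projective and simply connected.

We have $K_P=\Oc(-u)\otimes p^*\mathcal M$ for a line bundle $\mathcal M$ on~$\GG$. Regard $\ell$ and $\ell'$ as line subbundles of $\Uc|_{Y^\circ}$. The adjunction formula, applied to $\tY(\Omega)$ and to $\tY(\Omega')$, gives
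\[
\ell^{\otimes(u-e)}\otimes\mathcal M\simeq K_{Y^\circ}\simeq(\ell')^{\otimes(u-e)}\otimes\mathcal M .
\]
Therefore $\ell\simeq\ell'$. The composition $\ell\simeq\ell'\subseteq\Uc$ is a nonzero section of $p^*\Uc(1)$ over $Y^\circ$, and it extends to $\tY(\Omega)$ by Hartogs' theorem. By Lemma~\ref{general}(iv) it is a multiple of the inclusion of~$\ell$. Thus $\ell=\ell'$ at every point of $Y^\circ$, and $\Omega=\Omega'$ by Lemma~\ref{general}(ii).
\end{proof}

\begin{proposition}\label{realtorelli}
There is a proper real algebraic subset $\Sigma\subset\Gr_k(\Lambda^2V^*)$ such that every non-M\'etivier $\Omega\notin\Sigma$ is transverse and is the only $\Omega'\in\Gr_k(\Lambda^2V^*)$ with $\Wc(\Omega')=\Wc(\Omega)$.
\end{proposition}

\begin{proof}
For real $\Omega$, let $Y_\RR(\Omega)$ be the set of real points of $Y(\Omega_\CC)$. Write $\Omega\sim\Omega'$ if $Y_\RR(\Omega)=Y_\RR(\Omega')$. This is a semialgebraic equivalence relation.

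If $\im\omega_j\to W$ for unit vectors $\omega_j\in\Omega$, then $W$ contains $\im\omega$ for every cluster point $\omega$ of $(\omega_j)$. So $Y_\RR(\Omega)$ consists of the $d$-dimensional subspaces of $V^*$ that contain a member of $\Wc(\Omega)$. Thus $\Wc(\Omega)=\Wc(\Omega')$ implies $\Omega\sim\Omega'$.

Let $\Sigma_0$ be the proper algebraic set of all real $\Omega$ with $\Omega_\CC\notin\Gc$. Let $\Gc^+$ be the set of non-M\'etivier $\Omega\notin\Sigma_0$. For $\Omega\in\Gc^+$, the smooth irreducible variety $\tY(\Omega_\CC)$ has a real point by Lemma~\ref{realpoint}, so its real points are Zariski dense. Hence $Y(\Omega_\CC)$ is the Zariski closure of $Y_\RR(\Omega)$. By Lemma~\ref{torelli}, each equivalence class contains at most one element of~$\Gc^+$.

It follows that the set of elements of $\Gc^+$ that are equivalent to an element of $\Sigma_0$ is the image of a semialgebraic subset of $\Sigma_0$ under a semialgebraic map. Its Zariski closure $\Sigma_1$ therefore has dimension at most $\dim\Sigma_0$. Put $\Sigma:=\Sigma_0\cup\Sigma_1$.

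Let $\Omega\notin\Sigma$ be non-M\'etivier, and let $\Omega'\sim\Omega$. Then $\Omega'\notin\Sigma_0$. Also $\Omega'$ is not M\'etivier, since $Y_\RR(\Omega')\ne\emptyset$. So $\Omega'\in\Gc^+$, and $\Omega'=\Omega$. Transversality holds by Lemma~\ref{general}(i).
\end{proof}

\section{Recognition of nilpotent Lie groups: proof of Theorem~\ref{recognition}}\label{proofRec}

A sequence in a second countable space is \emph{properly convergent} if it converges and each of its cluster points is a limit. The set of its limits is then called a \emph{limit set}. Every convergent sequence has a properly convergent subsequence. The limit sets of a closed subspace are limit sets of the whole space.

\subsection{Limit sets in the dual of a nilpotent Lie group}

Let $N\in\mathcal{NG}$. We identify $\widehat N$ with $\fn^*/N$ by the Kirillov homeomorphism \cite{Br}, and write $q\colon\fn^*\to\widehat N$ for the quotient map, which is open. The coadjoint action is polynomial and its orbits $\Oc_\xi$ are closed \cite{CG}, so $\widehat N$ is a connected $T_1$ space.

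A sequence of orbits converges to $\Oc_\xi$ if and only if one can choose points on these orbits that converge to~$\xi$. The characters form the closed subset $\Ch(N):=[\fn,\fn]^\perp$, and all other irreducible representations are infinite-dimensional. Multiplication by nonzero scalars and translation by elements of $\Ch(N)$ induce homeomorphisms of~$\widehat N$.

The first lemma sharpens an observation in \cite[Sect.~3]{BB-JTA}.

\begin{lemma}\label{line}
If a sequence in $\widehat N\setminus\Ch(N)$ converges to $\eta\in\Ch(N)$, then a subsequence converges to every point of an affine line in $\Ch(N)$ through~$\eta$.
\end{lemma}

\begin{proof}
Let $\fn=\fn^1\supseteq\fn^2\supseteq\cdots$ be the descending central series. For $\xi\notin\Ch(N)$, let $s\ge2$ be maximal with $\xi|_{\fn^s}\ne0$. Choose $y\in\fn^{s-1}$ with $\chi:=\xi\circ\ad y\ne0$. Then $\chi\in\Ch(N)$, and $\xi\circ e^{t\ad y}=\xi+t\chi$ for all $t\in\RR$.

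Thus, if $\xi_j\to\eta$ and $\xi_j\notin\Ch(N)$, there are unit vectors $\chi_j\in\Ch(N)$ with $\xi_j+\RR\chi_j\subseteq\Oc_{\xi_j}$. Pass to a subsequence along which $\chi_j$ converges.
\end{proof}

\begin{lemma}\label{finite}
No limit set in $\widehat N$ is infinite and discrete.
\end{lemma}

\begin{proof}
The sets $\Oc_\xi\cap B_r$, where $B_r\subseteq\fn^*$ is the closed ball of radius~$r$, form a semialgebraic family. Hence the number of their connected components has an upper bound $b$ independent of $\xi$ and~$r$.

Suppose that $(\Oc_j)$ converges properly to an infinite discrete set~$L$. Then $q^{-1}(L)$ is the disjoint union of nonempty closed sets $F_0,\dots,F_b$. Choose $r$ so that each $F_i$ meets the interior of $B_r$, and choose disjoint open neighbourhoods $U_i$ of the compact sets $F_i\cap B_r$. For large $j$, the set $\Oc_j\cap B_r$ is contained in $\bigcup_iU_i$ and meets every~$U_i$. It then has more than $b$ components, a contradiction.
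\end{proof}

\begin{proposition}\label{characters}
If $N,N'\in\mathcal{NG}$, then every homeomorphism $\widehat N\to\widehat{N'}$ maps $\Ch(N)$ onto $\Ch(N')$.
\end{proposition}

\begin{proof}
For a closed set $F\subseteq\widehat N$, let $F^\sharp$ be the set of points of $F$ that cannot be separated in $F$ from some other point of~$F$. Define $F_0:=\widehat N$ and $F_{i+1}:=\overline{F_i^\sharp}$. Only the topology enters this definition. So it suffices to show that the sequence reaches $\emptyset$ and that its last nonempty term is $\Ch(N)$.

Suppose that $D:=q^{-1}(F)$ is nonempty and semialgebraic. Two points $\xi,\eta\in D$ have inseparable images in $F$ if and only if $(\xi,\eta)$ lies in the closure of $\{(\xi',\eta')\in D\times D:\eta'\in\Oc_{\xi'}\}$. Hence $q^{-1}(F^\sharp)$ is semialgebraic.

Let $(U_l)$ be a countable base of~$F$. Since $F$ is $T_1$, we have $F^\sharp\subseteq\bigcup_l(\overline{U_l}\setminus U_l)$. As $q$ is open, $q^{-1}(F^\sharp)$ is meagre in $D$, so it has empty interior in~$D$. Being semialgebraic, it has dimension less than $\dim D$. The same is true of its closure, which is $q^{-1}(\overline{F^\sharp})$. By induction, the sequence $(F_i)$ reaches~$\emptyset$.

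Its last nonempty term $T$ is closed, Hausdorff, and invariant under all homeomorphisms of~$\widehat N$. Using scalar multiplications and then translations, we obtain $0\in T$ and $\Ch(N)\subseteq T$. If $T$ contained an orbit $\Oc\notin\Ch(N)$, it would contain the sequence $j^{-1}\Oc$, which converges to~$0$. By Lemma~\ref{line}, $T$ would not be Hausdorff. Thus $T=\Ch(N)$.
\end{proof}

\subsection{Connected Lie groups}

\begin{lemma}\label{affine}
Let $\fg$ be a finite-dimensional real Lie algebra that is not the direct sum of a semisimple ideal and a nilpotent ideal. Then $\fg$ has a quotient $M\rtimes\fh$, where $M$ is a vector space and $\{0\}\ne\fh\subseteq\mathfrak{gl}(M)$ is reductive and acts irreducibly.
\end{lemma}

\begin{proof}
Let $\fr$ be the radical of $\fg$ and $\fm:=[\fg,\fr]$. Then $\fm$ is a nilpotent ideal and $\fl:=\fg/\fm$ is reductive. Consider the $\fl$-module $M_0:=\fm/[\fm,\fm]$.

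If all composition factors of $M_0$ were trivial, the same would hold for the $\fg$-modules $\fm$ and~$\fr$. Then $\fr$ would be nilpotent and centralized by a Levi subalgebra, contrary to the hypothesis.

Split $M_0$ into the space of $[\fl,\fl]$-invariants and its canonical complement, and apply the Fitting decomposition for the centre of $\fl$ to the first summand. This gives a nonzero direct summand of $M_0$ without trivial composition factors. So $M_0$ has a nontrivial simple quotient~$M$. The corresponding quotient of $\fg$ is an extension of $\fl$ by~$M$, which splits because $H^2(\fl,M)=0$ by \cite[Thm.~10]{HS}. Finally, divide $M\rtimes\fl$ by the kernel of $\fl\to\mathfrak{gl}(M)$.
\end{proof}

Case~1 below is an instance of the analysis of $T_1$ duals in \cite{MR}. The deformation in Case~2 was used for the Heisenberg groups in \cite{BB-strong}.

\begin{proposition}\label{splitting}
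Let $G$ be a connected Lie group such that $\widehat G$ is homeomorphic to $\widehat N$ for some $N\in\mathcal{NG}$. Then $\fg=\fs\oplus\fr$, where $\fs$ is a semisimple ideal and $\fr$ is a nilpotent ideal.
\end{proposition}

\begin{proof}
Otherwise, take $M\rtimes\fh$ as in Lemma~\ref{affine}, and let $H\subseteq\mathrm{GL}(M)$ be the analytic subgroup for $\fh$, with its Lie group topology. The group $Q:=M\rtimes H$ has trivial centre, so it is a quotient of $G$. Hence $\widehat Q$ is a closed subset of~$\widehat G$. For $\eta\in M^*\setminus\{0\}$ with stabilizer $H_\eta$, the representation
\[
\pi_\eta:=\Ind_{M\rtimes H_\eta}^Q(e^{i\eta}\otimes1)
\]
is irreducible and nontrivial on~$M$. Its class depends only on the orbit $H\eta$.

Case 1: Some element of $\fh$ has an eigenvalue with nonzero real part. Then there are $\eta\ne0$ and $\eta_j\in H\eta$ with $\eta_j\to0$. We may assume that the subgroups $H_{\eta_j}$ converge to a closed subgroup $H'$ in the Chabauty topology. By the continuity of induction from varying subgroups \cite[Thm.~4.2]{Fe}, $\pi_\eta$ weakly contains $\Ind_{M\rtimes H'}^Q1$, which is trivial on~$M$. So the point $\pi_\eta$ is not closed, which contradicts the $T_1$ property.

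Case 2: All elements of $\fh$ have purely imaginary spectrum. Then $[\fh,\fh]$ is of compact type. By Schur's lemma, the centre of $\fh$ is zero or generates a circle. Thus $H$ is compact.

Fix $\eta\ne0$. For $t\ge0$ define a representation of $Q$ on $L^2(H\eta)$ by
\[
(\rho_t(v,h)\varphi)(\zeta):=e^{it\zeta(v)}\varphi(h^{-1}\zeta).
\]
For $t>0$ it is equivalent to $\pi_{t\eta}$. We have $\|\rho_t(g)-\rho_0(g)\|\to0$ as $t\to0$, uniformly for $g$ in compact sets. Hence $\|\rho_t(a)\|\to\|\rho_0(a)\|$ for all $a\in C^*(Q)$, which implies that $(\rho_{1/j})$ converges properly to the support of~$\rho_0$.

That support lies in the discrete closed subset $\widehat H\subseteq\widehat Q$. It is infinite, because $L^2(H\eta)$ is infinite-dimensional and has finite multiplicities. This contradicts Lemma~\ref{finite}.
\end{proof}

\begin{lemma}\label{semisimple}
Let $S\ne\{1\}$ be a 1-connected semisimple Lie group.
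\begin{enumerate}[{\rm(i)}]
\item Every limit set in $\widehat S$ is countable.
\item The space $\widehat S$ is not both connected and Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\pi_j\to\pi$, then a nonzero coefficient of $\pi$ is a locally uniform limit of coefficients of the~$\pi_j$. Coefficients are eigendistributions for the centre $Z$ of $S$ and for the centre of the enveloping algebra. So the central character and the infinitesimal character depend continuously on $\pi$, and both are constant on a limit set.

Let $K$ be the inverse image in $S$ of a maximal compact subgroup of $S/Z$. It has only countably many irreducible unitary representations with a prescribed character on~$Z$. By Harish-Chandra \cite{HC}, only finitely many elements of $\widehat S$ have a prescribed infinitesimal character and contain a prescribed $K$-type. This proves~(i).

(ii) If $\widehat S$ is connected, then the trivial representation is not isolated, so $S$ does not have property~(T). Since $S$ is compactly generated, there is $\pi\in\widehat S$ with $H^1(S,\pi)\ne0$ by \cite[Thm.~0.2]{Sh}. This $\pi$ is nontrivial, as $S$ is perfect. The Vershik--Karpushev theorem \cite{Lo} says that such a $\pi$ cannot be separated from the trivial representation.
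\end{proof}

\begin{proof}[Proof of Theorem~\ref{recognition}(ii)]
By Proposition~\ref{splitting}, $G=S\times R$ with $S$ semisimple and $R$ nilpotent. Then $\widehat G=\widehat S\times\widehat R$, and $\widehat S$ is connected because $\widehat N$ is.

Let $T\subseteq\widehat G$ be the closed set corresponding to $\Ch(N)$. Choose $\tau\in\widehat R$ such that the closed set $F:=\widehat S\times\{\tau\}$ meets~$T$. If a sequence in $F\setminus T$ converged to a point of $T$, Lemma~\ref{line} would give an uncountable limit set in~$F$. By Lemma~\ref{semisimple}(i) this does not happen. Hence $F\cap T$ is open and closed in $F$, so $F\subseteq T$. Then $\widehat S$ is Hausdorff, and $S=\{1\}$ by Lemma~\ref{semisimple}(ii).
\end{proof}

\subsection{Arbitrary locally compact groups}

In this subsection $G$ is a locally compact group with $C^*(G)\simeq C^*(N)$, where $N\in\mathcal{NG}$. The group $G$ embeds topologically in the unitary group of the multiplier algebra of $C^*(G)$, with the strict topology. Since $C^*(N)$ is separable, $G$ is second countable.

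Moreover $G$ is liminary and $\widehat G$ is connected. Every finite-dimensional irreducible representation of $G$ is a character, and the characters of $G$ correspond to $\Ch(N)$.

\begin{lemma}\label{kazhdan}
Let $D$ be a quotient group of $G$ without nontrivial characters. Then $D$ has property~{\rm(T)}, and all its finite-dimensional unitary representations are trivial.
\end{lemma}

\begin{proof}
The second assertion follows from the remarks above. The closed subset $\widehat D\subseteq\widehat G$ contains exactly one character. By Lemma~\ref{line}, that character is isolated in~$\widehat D$. This is property~(T), by \cite[Thm.~1.2.5]{BHV}.
\end{proof}

The next proof uses the tensor product device from Serre's theorem on central extensions of Kazhdan groups, cf.\ \cite[\S1.7]{BHV}.

\begin{lemma}\label{commuting}
Let $\iota\colon B\to G$ be a continuous homomorphism of locally compact groups such that $G=A\,\iota(B)$ for a subgroup $A$ commuting with $\iota(B)$. Let $Z$ be a closed central subgroup of $B$. If $B/Z$ is isomorphic to a quotient group of $G$ and has no nontrivial characters, then $\iota(B)$ is abelian.
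\end{lemma}

\begin{proof}
Let $F$ be the set of all $\pi\in\widehat G$ for which $\pi(\iota(B))$ consists of scalars. By Schur's lemma, this holds if and only if $\pi(\iota(B))$ is abelian. So $F$ is closed and nonempty. We will show that $F$ is open. Then $F=\widehat G$, and the assertion follows.

Let $\pi_j\to\pi\in F$. There are unit vectors $v_j$ such that $|\langle\pi_j(\iota(b))v_j,v_j\rangle|\to1$ uniformly for $b$ in compact subsets of~$B$. The subgroup $\iota(Z)$ is central in $G$, so $(\pi_j\otimes\overline{\pi_j})\circ\iota$ is a representation of~$B/Z$. The vectors $v_j\otimes\overline{v_j}$ are asymptotically invariant for these representations.

By Lemma~\ref{kazhdan}, for large $j$ there is a nonzero invariant vector, that is, a nonzero Hilbert--Schmidt operator commuting with $\pi_j(\iota(B))$. Hence $\pi_j\circ\iota$ has a nonzero finite-dimensional subrepresentation~$\beta$. By Lemma~\ref{kazhdan} again, $\beta\otimes\overline\beta$ is trivial, so $\beta$ is a multiple of a character. The eigenspace of that character is invariant under $A$ and $\iota(B)$, so it is the whole space. Thus $\pi_j\in F$ for large~$j$.
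\end{proof}

\begin{proof}[Proof of Theorem~\ref{recognition}(i)]
Step 1: $G$ has no nontrivial compact normal subgroup. Indeed, the Haar measure of such a subgroup would define a nontrivial central projection in the multiplier algebra of $C^*(G)$, whereas $\widehat G$ is connected.

Step 2: $G$ is a connected Lie group. Let $G_0$ be the identity component and $C$ its centralizer in~$G$. By the Gleason--Yamabe theorem \cite{MZ}, there are an open subgroup $U\subseteq G$ and a compact normal subgroup $K\subseteq U$ such that $U/K$ is a Lie group.

The largest compact normal subgroup of $G_0$ is characteristic, so it is trivial by Step~1. Hence $K\cap G_0=\{1\}$. It follows that $G_0$ is a Lie group and that $K\subseteq C$. The subgroup $G_0K$ is open, since $G_0K/K$ is the identity component of~$U/K$. Therefore $\Gamma:=G/G_0C$ is discrete.

The character group of $G$ is homeomorphic to a Euclidean space, so it is a vector group. Then $G/\overline{[G,G]}$ is connected, and the totally disconnected group $G/G_0$ has no nontrivial characters.

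The algebra $C^*(\Gamma)$ is unital and liminary. So the irreducible representations of $\Gamma$ are finite-dimensional, and hence are characters. As $\Gamma$ is a quotient of $G/G_0$, we obtain $\Gamma=\{1\}$, that is, $G=G_0C$.

Now apply Lemma~\ref{commuting} with $A=G_0$, $B=C$ and $Z=C\cap G_0$. It shows that $G/G_0\simeq C/Z$ is abelian. Having no nontrivial characters, it is trivial.

Step 3: By Proposition~\ref{splitting}, $\fg=\fs\oplus\fr$ with $\fr$ nilpotent. Let $B$ be the 1-connected group with Lie algebra $\fs$, let $Z$ be its centre, and let $A$ be the radical of~$G$. The adjoint group $B/Z$ is a quotient of $G$ and has no nontrivial characters. Lemma~\ref{commuting} gives $\fs=\{0\}$, so $G$ is nilpotent. Its maximal compact subgroup is a central torus, which is trivial by Step~1. Thus $G$ is simply connected.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofMain}

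We first describe the dual of $N_\Omega$. The dual of its Lie algebra is $V^*\times\Omega$, and the coadjoint orbits are
\[
\Oc_{\chi,\omega}=(\chi+\im\omega)\times\{\omega\}.
\]
Thus $\Ch(N_\Omega)=V^*$, and the map $z\colon\widehat{N_\Omega}\to\Omega$, $\Oc_{\chi,\omega}\mapsto\omega$, is continuous.

If $\chi_j\to\chi$, $\omega_j\to\omega$ and $\im\omega_j\to W$, then $(\Oc_{\chi_j,\omega_j})$ converges properly, with limit set
\begin{equation}\label{limits}
q\bigl((\chi+W)\times\{\omega\}\bigr)\simeq W/\im\omega .
\end{equation}
Passing to subsequences shows that all limit sets have this form. (The closely related description of the cortex is in \cite{BK}.) We record two consequences.
\begin{enumerate}[(a)]
\item Every limit set is homeomorphic to a Euclidean space, and is either contained in $V^*$ or disjoint from it.
\item The limit sets in $V^*$ with more than one point are exactly the affine subspaces $\chi+W$ with $\chi\in V^*$ and $W\in\Wc(\Omega)$.
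\end{enumerate}

\subsection{Recognition of two-step groups}

\begin{proposition}\label{twostep}
Let $N'\in\mathcal{NG}$, and suppose that $\widehat{N'}$ is homeomorphic to $\widehat{N_\Omega}$. Then $N'$ has step $\le2$ and has the same type as~$N_\Omega$.
\end{proposition}

\begin{proof}
Suppose that $N'$ has step $\ge3$. Then it has a quotient $Q\in\mathcal{NG}$ with $\fq^3\ne\{0\}=\fq^4$. By (a) and Proposition~\ref{characters}, every limit set in $\widehat Q$ is Euclidean, and is either contained in $\Ch(Q)$ or disjoint from it. We construct a limit set for which this fails.

Choose $\zeta\in\fq^*$ that does not vanish on $\fq^3$. For $x\in\fq$ put
\[
a(x):=\zeta\circ\ad x\in(\fq^3)^\perp,\qquad b(x):=\tfrac12\,\zeta\circ(\ad x)^2\in\Ch(Q).
\]
The subspace $\fc:=\{x\in\fq:a(x)\in\Ch(Q)\}$ is proper and contains $\fq^2$, so it is an ideal. The map $b$ vanishes on~$\fc$. Let $U\ne\{0\}$ be a linear complement to~$\fc$. Since $Q=\exp\fc\cdot\exp U$, we have
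\[
\Oc_\zeta=\{\zeta+a(x)+b(x)+w:x\in U,\ w\in a(\fc)\}.
\]
Fix $x_0\in U\setminus\{0\}$. For $t>0$ consider the coadjoint orbit
\begin{align*}
\Oc_t&:=t\Oc_\zeta-t^{-1}b(x_0)\\
&\phantom{:}=\{t\zeta+a(x)+t^{-1}(b(x)-b(x_0))+w:x\in U,\ w\in a(\fc)\}.
\end{align*}
It contains $t\zeta+a(x_0)$. So there are $t_j\to0$ such that $(\Oc_{t_j})$ converges properly to a set $L$ containing $\Oc_{a(x_0)}$, which is not a character.

Let $\sigma$ be the linear involution of $\RR\zeta\oplus a(U)\oplus\Ch(Q)$ that equals $-1$ on $a(U)$ and $1$ on the other two summands. As $b$ is even, $\sigma$ preserves every~$\Oc_t$. Hence $q^{-1}(L)$ is a $\sigma$-invariant subset of $a(U)\oplus\Ch(Q)$.

For $\alpha\in a(U)$ and $\chi\in\Ch(Q)$, the orbit of $\alpha+\chi$ is $\alpha+\chi+\alpha\circ\ad\fq$. Here $\alpha\circ\ad\fq$ is a linear subspace of $\Ch(Q)$, unchanged when $\alpha$ is replaced by~$-\alpha$. So $\sigma$ induces a continuous involution of $L$, and its fixed points are characters.

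By Smith's theorem \cite[Ch.~III]{Bre}, every continuous involution of a Euclidean space has a fixed point. Therefore $L$ contains a character as well as $\Oc_{a(x_0)}$, a contradiction. Thus $N'$ has step $\le2$.

It remains to read the type $(n,k)$ from the topology. By Proposition~\ref{characters}, $n=\dim\Ch(N_\Omega)$ is an invariant. So is the maximal rank $r$ of the forms in $\Omega$, since by (b) it is the maximal dimension of a limit set in $\Ch(N_\Omega)$. The orbits of dimension $r$ form a dense open subset of the dual. This subset is a vector bundle with fibres $V^*/\im\omega$ over an open subset of $\Omega$, so it is a manifold of dimension $k+n-r$. Any two dense open subsets intersect, so this dimension is an invariant too, and hence so is~$k$.
\end{proof}

\subsection{From homeomorphisms to linear maps}

\begin{proposition}\label{linear}
Let $\Omega,\Omega'\subseteq\Lambda^2V^*$, with $\Omega$ transverse. If $\widehat{N_\Omega}$ and $\widehat{N_{\Omega'}}$ are homeomorphic, then there is $A\in\mathrm{GL}(V^*)$ with
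\[
\Wc(\Omega')=\{AW:W\in\Wc(\Omega)\}.
\]
\end{proposition}

\begin{proof}
Let $\phi\colon\widehat{N_\Omega}\to\widehat{N_{\Omega'}}$ be a homeomorphism. By Proposition~\ref{characters}, it restricts to a homeomorphism $f$ of~$V^*$. By (b), $f$ maps the affine subspaces with directions in $\Wc(\Omega)$ bijectively onto those with directions in $\Wc(\Omega')$. It preserves their dimensions.

Step 1: We claim that for each $W\in\Wc(\Omega)$ there is $W'\in\Wc(\Omega')$ with
\begin{equation}\label{parallel}
f(\chi+W)=f(\chi)+W'\qquad\text{for all }\chi\in V^*.
\end{equation}
The Grassmannians are compact, and $f$ preserves limits of closed sets. So the set of all $W$ with this property is closed, and we may assume $W=\im\omega$ with $\omega\in\Omega\setminus\{0\}$. If $\ker\omega=\{0\}$, there is nothing to prove. If $\dim\ker\omega=1$, the claim holds because disjoint affine hyperplanes are parallel.

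Let $\dim\ker\omega\ge2$. For $\mu\in\Omega$, $v\in\ker\omega$ and $t\ne0$, we have $\mu(v,\cdot)\in\im(\omega+t\mu)$. Hence, as $t\to0$, the orbits $\Oc_{\chi,\omega+t\mu}$ converge both to $\Oc_{\chi,\omega}$ and to $\Oc_{\chi+\mu(v,\cdot),\omega}$. Let $z'$ be the analogue of $z$ for~$\Omega'$. The continuous map $z'\circ\phi$ has values in a Hausdorff space, so it takes the same value at these two points.

By transversality, the functionals $\mu(v,\cdot)$ together with $\im\omega$ span~$V^*$. So $z'(\phi(\Oc_{\chi,\omega}))$ does not depend on~$\chi$. The same argument applies to $t\omega$, and shows that $\omega'_t:=z'(\phi(\Oc_{\chi,t\omega}))$ does not depend on $\chi$, for each $t>0$.

Choose $t_j\to0$ such that $\im\omega'_{t_j}$ converges, say to~$W'$. For every $\chi$, the sequence $(\Oc_{\chi,t_j\omega})$ has limit set $\chi+W$. By \eqref{limits}, its image under $\phi$ has limit set $f(\chi)+W'$. This proves \eqref{parallel}. Note that $W\mapsto W'$ is a dimension-preserving bijection $\Wc(\Omega)\to\Wc(\Omega')$.

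Step 2: By \eqref{parallel}, we have $f(\chi+w)-f(\chi)\in W'$ for all $\chi\in V^*$ and $w\in W$. These conditions are linear in $f$ and invariant under translations. They therefore also hold for the convolution $g:=f*\varphi$, where $\varphi$ is any smooth compactly supported probability density. Differentiating, we obtain
\[
dg_\chi(W)\subseteq W'\qquad\text{for all }\chi\in V^*,\ W\in\Wc(\Omega).
\]
If $\varphi$ is supported close enough to $0$, then $g$ is uniformly close to the homeomorphism $f$ on the closed unit ball. By the homotopy invariance of the degree, the image of $g$ then contains a neighbourhood of $f(0)$. By Sard's theorem, $A:=dg_\chi$ is invertible for some~$\chi$. Comparing dimensions gives $AW=W'$ for every $W\in\Wc(\Omega)$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k<\binom n2$, take $\Sigma$ from Proposition~\ref{realtorelli}. If $k=\binom n2$, take $\Sigma=\emptyset$. Let $\Omega\notin\Sigma$ be non-M\'etivier. Let $G$ be either a locally compact group with $C^*(G)\simeq C^*(N_\Omega)$, or a 1-connected Lie group whose dual is homeomorphic to~$\widehat{N_\Omega}$.

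In both cases the duals are homeomorphic, and $G\in\mathcal{NG}$ by Theorem~\ref{recognition}. By Proposition~\ref{twostep}, $G\simeq N_{\Omega'}$ for some $\Omega'\in\Gr_k(\Lambda^2V^*)$. This finishes the proof if $k=\binom n2$.

Otherwise $\Omega$ is transverse. By Proposition~\ref{linear}, we may replace $\Omega'$ by another point of its $\mathrm{GL}(V)$-orbit so that $\Wc(\Omega')=\Wc(\Omega)$. Then $\Omega'=\Omega$ by Proposition~\ref{realtorelli}, and $G\simeq N_\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
Let $N$ be one of the listed groups and $C^*(G)\simeq C^*(N)$. Then $G\in\mathcal{NG}$ by Theorem~\ref{recognition}. For any $n$, the free two-step group on $n$ generators is the only group of type $\bigl(n,\binom n2\bigr)$, so Proposition~\ref{twostep} settles that case. For the other groups, $G\simeq N$ follows from the results of \cite{BB-JTA} recalled in the introduction.
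\end{proof}

\begin{remark}\label{sharp}
In the range of Theorem~\ref{main}, no M\'etivier group is dually rigid. Indeed, its dual is $V^*\sqcup(\Omega\setminus\{0\})$, where a sequence in $\Omega\setminus\{0\}$ tending to $0$ converges to every point of~$V^*$. This space depends only on $(n,k)$. On the other hand, the M\'etivier subspaces form an open subset of $\Gr_k(\Lambda^2V^*)$. If it is nonempty, its dimension $k\bigl(\binom n2-k\bigr)$ exceeds $n^2$, so it contains infinitely many $\mathrm{GL}(V)$-orbits. Thus a generic group in this range is dually rigid \emph{if and only if} it is not M\'etivier.

Our arguments do not decide whether the M\'etivier groups in this range, or generic groups of step $\ge3$, are determined by their $C^*$-algebras among nilpotent Lie groups. By Theorem~\ref{recognition}, no other locally compact groups need to be considered in these problems.
\end{remark}

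\end{document}
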